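# Rational fixed points of linear groups: the finiteness hypothesis and positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected linear algebraic group $G$ act on a variety $X$ over a finitely generated field $\kappa$, and suppose that every element of a Zariski-dense semigroup $\Gamma\subset G(\kappa)$ fixes a rational point. In characteristic zero, under a finiteness hypothesis, Corvaja proved that a fixed point can be chosen as a rational function on $G$. He left open whether that hypothesis is needed. We determine exactly the groups for which it can be dropped; for projective $X$ they are the solvable ones. We also prove his theorem in every characteristic. To this end we extend his version of Hilbert's Irreducibility Theorem to characteristic $p$, for groups without unipotent quotients, allowing wild and inseparable maps.

## §1. Introduction

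When an equation depending on a parameter is solvable for every value in a large set, one hopes for a single formula producing the solutions. We study this for the equation $g(x)=x$, where $g$ runs through a semigroup of matrices.

Throughout, $\kappa$ is a field finitely generated over its prime field, $k$ is an algebraic closure, and *rational* means $\kappa$-rational. Algebraic groups are smooth, and *dense* means Zariski-dense. Let $G$ be a connected linear algebraic group acting on a variety $X$, all over $\kappa$, and let $\Gamma\subset G(\kappa)$ be a dense sub-semigroup. Consider the hypotheses

- **(a)** every $\gamma\in\Gamma$ has a fixed point in $X(\kappa)$;
- **(b)** the elements of $G(k)$ with finitely many fixed points in $X(k)$ are dense;

and the conclusions

- **(i)** there is a rational map $w:G\dashrightarrow X$ over $\kappa$ with $g(w(g))=w(g)$;
- **(ii)** every $g\in G(\kappa)$ has a fixed point in $X(\kappa)$.

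For projective $X$, condition (b) holds as soon as one element has finitely many fixed points. In characteristic zero the following is the main theorem of Corvaja [C].

**Theorem 1.1.** *Let $\kappa$ have arbitrary characteristic. Then (a) and (b) imply (i), and also (ii) if $X$ is projective.*

Corvaja asks whether (b) is needed for (i) and (ii). The answer depends on the Weyl group $W$ of $G_k$ and on the dimension $u(G)$ of the unipotent radical of a Cartan subgroup. Recall that $W$ is trivial exactly when $G$ is solvable.

**Theorem 1.2.** *Let $\kappa$ have characteristic zero.*

1. *Assume (a), and that $X$ is projective or $u(G)\le1$. Then the generic element of $G$ has a fixed point over an extension of $\kappa(G)$ of degree $|W|$. In particular, if $G$ is solvable then (i) holds, and so does (ii) for projective $X$.*
2. *If $G$ is not solvable, there is a smooth projective geometrically irreducible $X$ for which (a) holds with $\Gamma=G(\kappa)$ but (i) fails. If $\kappa$ is a number field, there are also such an $X$ and a $\Gamma$ for which (a) holds but (ii) fails.*
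3. *If $G$ is solvable and $u(G)\ge2$, there are a smooth $X$ and a $\Gamma$ for which (a) holds but (i) fails.*

Thus (a) implies (i) for all projective $X$ if and only if $G$ is solvable. It implies (i) for all $X$ if and only if $G$ is solvable with $u(G)\le1$. Here is the simplest counterexample.

**Example 1.3.** Let $\kappa=\mathbb Q$, and let $\mathrm{SL}_2$ act, by conjugation on $\xi$, on the smooth quadric
$$X=\{[u:\xi]\in\mathbb P(\mathbb Q^4\oplus\mathfrak{sl}_2)\;:\;u_1^2+u_2^2+u_3^2+u_4^2+\det\xi=0\}.$$
Let $\Gamma$ consist of the matrices in $\mathrm{SL}_2(\mathbb Z)$ with positive entries. Each $\gamma\in\Gamma$ commutes with $\xi=2\gamma-\mathrm{Tr}(\gamma)$, and $-\det\xi=\mathrm{Tr}(\gamma)^2-4>0$ is a sum of four squares. So (a) holds. For $g$ of order $3$, the real eigenvectors are the pairs $(u,\lambda(2g+1))$, and on these the form is $\sum u_i^2+3\lambda^2$. So (ii) fails, and therefore (i) fails.

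On the open set $\det\xi\ne0$, (a) still holds and unipotent elements have no fixed point. So for non-projective $X$ one must take (b) in the dense form, as in [B-G], and not in the one-element form printed in [C].

Theorem 1.1 rests on the method that gives the following extension of [C, Theorem 1.6].

**Theorem 1.4.** *Let $\kappa$ have characteristic $p>0$. Suppose that $G_k$ has no non-trivial unipotent quotient, which is automatic if $\Gamma$ is finitely generated. Let $\pi:V\to G$ be a morphism of $\kappa$-varieties with finite generic fibre, such that $\Gamma\subset\pi(V(\kappa))$. Then there are a connected group $\tilde G$, an isogeny $\rho:\tilde G\to G$ and a rational map $\theta:\tilde G\dashrightarrow V$, all over $\kappa$, with $\pi\circ\theta=\rho$. If $\pi$ is generically étale, $\rho$ can be taken étale.*

Here $V$ may be reducible and of mixed dimension. In characteristic $p$ even $\mathbb G_m$ has many étale covers that are not isogenies, so the conclusion says more than the absence of ramification. We do not know whether the theorem holds for groups with a unipotent quotient. Theorem 1.1 has no such restriction.

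**Corollary 1.5.** *Let $\kappa,G,\Gamma$ be as in Theorem 1.4. Let $Y\to G$ be finite and generically étale, with irreducible pull-back under every étale isogeny onto $G_k$. Then the fibre $Y_\gamma$ is irreducible over $\kappa$ for a dense set of $\gamma\in\Gamma$.*

For flags, Corvaja expected that his assumption of a matrix with distinct eigenvalues [C, Theorem 1.5] is superfluous. This is so in every characteristic.

**Corollary 1.6.** *If $G\subset\mathrm{GL}_N$ and $X$ is a variety of flags of subspaces of $\kappa^N$, then (a) implies (i) and (ii).*

In characteristic zero, Corvaja's irreducibility theorem was refined by Zannier [Z] and Liu [L], and abelian varieties were treated in [C-D-J-L-Z]. Bary-Soroker and Garzoni [B-G] proved random walk versions, including one of Theorem 1.1 over number fields, still under (b). In characteristic $p$ they treat $S$-arithmetic subgroups of simply connected semisimple groups over global fields. The result closest to Theorem 1.1 in characteristic $p$ is the existence of generic elements in dense subgroups of absolutely almost simple groups, due to Prasad and Rapinchuk [P-R].

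The arithmetic input is in §2. It follows Zannier's strategy in [Z]: find a suitable torsion point, then reach it modulo a prime by Kummer theory and Chebotarev's theorem. We obtain the torsion point from the Lang–Weil estimates. The geometry of covers is in §3, and §4 builds the counterexamples. The use of Pfister forms of top degree over finitely generated fields is familiar from [Po]. The theorems are proved in §5.

## §2. Exponential equations over finitely generated fields

Here the characteristic is arbitrary. Let $H$ be a non-trivial $\kappa$-torus, and let $\gamma\in H(\kappa)$ generate a dense subgroup. Write $[n]$ for the map $h\mapsto h^n$, and $\kappa^s$ for the separable closure.

**Lemma 2.1.** *Let $H=\mathbb G_m^r$. There is $M\geq 1$ such that, for $N$ prime to $M$, the integer $N$ is invertible in $\kappa$ and $\mathrm{Gal}(\kappa^s/\kappa(\mu_{N^2}))$ is transitive on the $N$-th roots of $\gamma$.*

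*Proof.* The coordinates of $\gamma$ are multiplicatively independent, and $\kappa^*$ is the product of a finite group and a free abelian group. So for large primes $\ell$ they are independent in $\kappa^*/\kappa^{*\ell}$, and $\mu_\ell\not\subset\kappa$.

Suppose $b\in\kappa^*\setminus\kappa^{*\ell}$ had an $\ell$-th root in an abelian extension. That root would generate a Galois extension of degree $\ell$ containing $\mu_\ell$, forcing $\mu_\ell\subset\kappa$. Hence the coordinates stay independent modulo $\ell$-th powers in $\kappa(\mu_{N^2})$, for each $\ell\mid N$. Kummer theory concludes. ∎

Over an algebraically closed field, the maximal separable subcover of $[n]$ is an étale isogeny. Consequently:

> (2.1) A separable subcover of $[n]$, of degree $e$, is an étale isogeny and a subcover of $[e]$.

Let $E\to U$ be a torsor under a finite group $\Delta$, with $U\subset H$ open and dense. Following [Z], we say that $E$ satisfies (PB) if $[n]^*E$ is geometrically connected for every $n\ge1$. By (2.1) it suffices to check $n=|\Delta|$. The *decomposition group* of $x\in U(\kappa)$ is the image of $\mathrm{Gal}(\kappa^s/\kappa)$ in $\Delta$ given by the fibre $E_x$. It is defined up to conjugacy.

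**Lemma 2.2.** *Let $H=\mathbb G_m^r$, let $E\to U$ satisfy (PB), and let $\delta\in\Delta$. For all $n$ in some residue class, $\gamma^n$ lies in $U$ and its decomposition group contains a conjugate of $\delta$.*

*Proof.* Extend $\gamma$, $U$ and the torsor $E$ over a normal finitely generated ring $R$ with fraction field $\kappa$. Since (PB) is a single irreducibility condition, it holds for the fibre $E_c\to U_c\neq\emptyset$ at some closed point $c$ of $\operatorname{Spec}R$. Let $\mathbb F_Q$ be the residue field. Take $M$ as in Lemma 2.1 and divisible by $Q(Q-1)|\Delta|$.

For a prime $m>M$ put $N=(Q^m-1)/(Q-1)$. Every prime factor of $N$ is $m$ or is $\equiv1\pmod m$, so $N$ is prime to $M$. Apply the Lang–Weil estimates to the twist by $\delta$ of the geometrically connected torsor $[Q-1]^*E_c$. For large $m$ we get $a\in U_c(\mathbb F_{Q^m})$ with Frobenius class that of $\delta$, which is a $(Q-1)$-th power. Thus $a^N=1$. Fix such an $m$.

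Choose a maximal ideal above $c$ in the integral closure of $R$ in $\kappa^s$. Let $\sigma_0$, in its decomposition group, induce $x\mapsto x^{Q^m}$. Lift $a$ to $\zeta\in\mu_N^r$. Then $\zeta\in U$, $\sigma_0\zeta=\zeta$, and $\sigma_0z=z\delta$ for some $z\in E(\kappa^s)$ above $\zeta$.

The degree of $L=\kappa(\mu_{N^2},z)$ over $\kappa(\mu_{N^2})$ divides $|\Delta|$, so it is prime to $N$. Also $\zeta$ is an $N$-th power in $H(L)$. By Lemma 2.1, $\mathrm{Gal}(\kappa^s/L)$ is transitive on the $N$-th roots of $\gamma\zeta^{-1}$, a set which $\sigma_0$ preserves. So some $\sigma\in\mathrm{Gal}(\kappa^s/\kappa)$ agrees with $\sigma_0$ on $L$ and fixes a point $y$ with $y^N=\gamma\zeta^{-1}$.

Let $L'/\kappa$ be a finite Galois extension containing $L(y)$. Localize $R$ so that $N$ is a unit, the integral closure $R'$ of $R$ in $L'$ is étale, and $z\in E(R')$. By Chebotarev's theorem for finitely generated rings [Se], $\sigma|_{L'}$ is the Frobenius of a maximal ideal of $R'$. Let $\mathfrak m\subset R$ lie below it, and put $F=R/\mathfrak m$.

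The reductions of $\zeta$ and $y$ lie in $H(F)$, and that of $\zeta$ has Frobenius class that of $\delta$. Since $|F|\equiv Q^m\pmod{N^2}$, we have $|F^*|=NN'$ with $N'$ prime to $N$. If $n\equiv1\pmod N$ and $n\equiv0\pmod{N'}$, then $\gamma^n=\zeta^ny^{Nn}$ has the same reduction as $\zeta$. The assertion follows. ∎

**Proposition 2.3.** *Let $f_1,\dots,f_s\in\kappa(H)[Z]$ be monic and separable, with coefficients regular on a dense open set $U$. Suppose that no $f_i(h^D,Z)$, $D\ge1$, has a root in $k(H)$. Then for all $n$ in some residue class, $\gamma^n\in U$ and no $f_i(\gamma^n,Z)$ has a root in $\kappa$.*

*Proof.* Choose $D$ minimizing the order of the Galois group $\Delta$ of $\prod f_i(h^D,Z)$ over $k(H)$, and pull everything back by $[D]$. Enlarge $\kappa$ so that $H$ splits and $\Delta$ is also the Galois group over $\kappa(H)$. Shrink $U$ so that the discriminants of the $f_i$ are units. The splitting field defines a $\Delta$-torsor over $U$, which satisfies (PB) by minimality.

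For one element of $\Delta$, Lemma 2.2 gives a class $n_1+N_1\mathbb Z$. The pull-back of the torsor by $h\mapsto\gamma^{n_1}h^{N_1}$ again satisfies (PB), so we may repeat with the next element. We end with a residue class on which the decomposition group of $\gamma^n$ meets every conjugacy class. By Jordan's lemma it equals $\Delta$. By hypothesis $\Delta$ fixes no root of any $f_i$. ∎

## §3. Auxiliary results on covers of linear groups

In this section we work over $k$. A *cover* $\pi:Y\to G$ is the normalization of $G$ in a finite separable extension of $k(G)$.

Let $S(Y)$ be the group of $g\in G(k)$ such that right translation by $g$ lifts to an automorphism of $Y$. The closed connected subgroups contained in $S(Y)$ generate a closed connected subgroup $S^0(Y)\subset S(Y)$ [Bo, 2.2]. We call $Y$ *homogeneous* if $S(Y)=G(k)$.

**Lemma 3.1.** *A homogeneous cover is étale. For each point $y_0$ above $1$, it has a unique group law with neutral element $y_0$ making $\pi$ a homomorphism. The kernel is central.*

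*Proof.* The Galois closure is again homogeneous, and a subcover of a central étale isogeny is an isogeny. So we may suppose $Y$ Galois. Its branch locus is invariant under all translations, hence empty.

Pull $Y$ back along $Y\times Y\to G$, $(a,b)\mapsto\pi(a)\pi(b)$. The resulting torsor is trivial on each $Y\times\{b\}$, by homogeneity. It also has the section $b\mapsto b$ over $\{y_0\}\times Y$. Let $P$ be the component containing this section.

The second projection $P\to Y$ is smooth and has a section, so its generic fibre is geometrically irreducible. Hence $P$ is connected over $Y\times\{b\}$ for general $b$, and so has degree one. It is the graph of a lifting $\mu:Y\times Y\to Y$ of the multiplication.

Uniqueness of liftings gives associativity, the neutral element and the uniqueness of $\mu$. The map $(a,b)\mapsto(a,\mu(a,b))$ is finite étale of degree one, which gives the inverse. Finally, a finite normal subgroup of a connected group is central. ∎

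**Lemma 3.2.** *Let $f(g,Z)\in k(G)[Z]$ be the minimal polynomial of a generator of $k(Y)$. Let $H\subset G$ be a torus not contained in $S(Y)$. For all $y$ in a dense open subset of $G$, the polynomial $f(yh^D,Z)$ has no root in $k(H)$ for any $D\ge1$.*

*Proof.* Restrict to those $y$ at which $f$ is regular and separable. By (2.1) it suffices to treat $D=(\deg f)!$. By the Bertini–Noether theorem it then suffices to show that there is no root in $\overline{k(G)}(H)$ when $y$ is the generic point.

Put $\nu(y,h)=yh^D$. Up to an automorphism of $G\times H$, this is the projection to $G$. So $\nu^*Y$ is normal and irreducible, and its function field is generated by any root of $f(yh^D,Z)$.

A root in $\overline{k(G)}(H)$ lies in $k(G)^s(H)$. By Galois theory it generates $F(H)$ for some finite separable extension $F/k(G)$. Hence $\nu^*Y\simeq Y'\times H$ for a cover $Y'$ of $G$. Restricting to $G\times\{h\}$ and $G\times\{1\}$ gives $h^D\in S(Y)$ for all $h\in H(k)$, a contradiction. ∎

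Let $T$ be a maximal torus. Its centralizer $C$ is a Cartan subgroup, and $W=N_G(C)/C$. We use the standard facts on regular elements [Bo, §12]. They contain a dense open set, each lies in exactly one Cartan subgroup, and the Borel subgroups containing it are the $|W|$ Borel subgroups containing that Cartan subgroup. Put
$$\mathcal C=\{(g,aC)\in G\times G/C\;:\;a^{-1}ga\in C\}.$$
This is a smooth irreducible variety, and $W$ acts simply transitively on its fibre over a regular element. The projection to $G$ is étale at $(t,C)$ for general $t\in T$, because $\mathrm{Ad}(t)-1$ is invertible on $\mathrm{Lie}\,G/\mathrm{Lie}\,C$. So $k(\mathcal C)/k(G)$ is Galois with group $W$. We say that an irreducible variety dominating $G$ is *of Weyl type* if its function field embeds in $k(\mathcal C)$ over $k(G)$.

**Lemma 3.3.** *A cover of Weyl type has only one point above $1$. Hence, if its degree exceeds one, it is ramified and not homogeneous. Moreover, it is the pull-back of a cover of Weyl type of $G/R_u(G)$.*

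*Proof.* Let $\mathcal S$ be the variety of pairs $(g,B')$, where $B'$ is a Borel subgroup containing $g$. It is smooth, irreducible and proper over $G$. Fix a Borel subgroup $B\supset C$. The map $\mathcal C\to\mathcal S$, $(g,aC)\mapsto(g,aBa^{-1})$, is separable and is bijective over regular elements. So it is birational.

Therefore $\mathcal S$ maps onto every cover of Weyl type. The fibre of $\mathcal S$ over $1$ is $G/B$, which is connected. This proves the first claim. The last claim holds because $\mathcal S$ is the pull-back of the corresponding variety for $G/R_u(G)$, which has the same Weyl group. ∎

**Lemma 3.4.** *Assume (b), and let $V=\{(g,x):g(x)=x\}\subset G\times X$. Then $V\to G$ has finite generic fibre, and every reduced component of $V$ dominating $G$ is of Weyl type.*

*Proof.* By constructibility, the fixed set $X^g$ is finite for all $g$ in a dense open set.

We claim that if $g\in C$ and $X^g$ is finite, then $X^g=X^C$. As $C$ is nilpotent, there are closed connected subgroups $1=C_0\subset\dots\subset C_n=C$ with $[C,C_i]\subset C_{i-1}$. Suppose $x\in X^g$ is fixed by $C_{i-1}$. For $c\in C_i$ we have
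$$gcx=cg\,(g^{-1}c^{-1}gc)\,x=cx.$$
So the connected set $C_ix$ lies in $X^g$, and $C_i$ fixes $x$. The claim follows by induction.

Thus $X^C$ is finite, and $X^g=aX^C$ for $(g,aC)\in\mathcal C$ with $g$ general. Over a dense open subset of $G$, the variety $V$ is therefore covered by the images of the finitely many maps $\mathcal C\to V$, $(g,aC)\mapsto(g,ax)$, $x\in X^C$. ∎

## §4. Quadrics attached to maximal tori

In this section $\kappa$ has characteristic zero.

**Lemma 4.1.** *Let $F/\kappa$ be a finitely generated extension. There is a quadratic form $q$ over $\kappa$, in at least four variables, which represents every element of $\kappa^*$ and is anisotropic over $F$.*

*Proof.* Extend a transcendence basis $t_1,\dots,t_r$ of $\kappa/\mathbb Q$ to one $t_1,\dots,t_n$ of $F/\mathbb Q$. After translating the $t_i$ by rational numbers, $F/\mathbb Q(t_1,\dots,t_n)$ is unramified at the origin. So $F\subset E((t_1))\cdots((t_n))$ for a number field $E$.

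Choose a prime $\ell$ with $E\subset\mathbb Q_\ell$. Let $q_0$ be the norm form of a quaternion algebra over $\mathbb Q$ ramified exactly at $\ell$ and at one other finite prime. By Springer's theorem,
$$q=q_0\otimes\langle1,t_1\rangle\otimes\dots\otimes\langle1,t_r\rangle$$
is anisotropic over $F$.

The field $\kappa(\sqrt{-1})$ has $2$-cohomological dimension at most $r+2$. By the Milnor conjecture [O-V-V], the power $I^{r+3}$ of the fundamental ideal of its Witt ring vanishes. Hence $I^{r+3}(\kappa)$ is torsion-free [E-K-M, §35]. For $a\in\kappa^*$, the form $q\otimes\langle1,-a\rangle$ lies in $I^{r+3}(\kappa)$, and it is torsion because $q_0$ has signature zero. So $q\simeq aq$, and $q$ represents $a$. (For number fields this is just the Hasse–Minkowski theorem.) ∎

We shall use the lemma through the following remark.

> (4.1) Let $v$ be a discrete valuation of a field $K\supset\kappa$, trivial on $\kappa$, with $q$ anisotropic over the residue field. Then $v(q(u))$ is even for all $u\ne0$. So $q\perp\langle-d\rangle$ is anisotropic over $K$ whenever $v(d)$ is odd.

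Now let $G$ be non-solvable, and let $g\mapsto\bar g$ be the map to its adjoint semisimple quotient $\bar G$. Put $m=|W|$. Fix a maximal $\kappa$-torus $T\subset\bar G$ with normalizer $\mathcal N$. Let $\mathcal N^+\subset\mathcal N$ be the subgroup of index two acting on $\mathrm{Lie}\,T$ with determinant $1$.

Then $\mathcal T=\bar G/\mathcal N$ is the variety of maximal tori, and $\mathcal T^+=\bar G/\mathcal N^+$ is an étale double cover of it. For a field $F\supset\kappa$ and $T'\in\mathcal T(F)$, let $d(T')\in F^*/F^{*2}$ be the class of the fibre above $T'$.

If $\bar g$ is regular semisimple, let $T_g$ be the maximal torus containing it. Call $g\in G(F)$ *transitive* if $\bar g^{\,m!}$ is regular semisimple and the absolute Galois group of $F$ is transitive on the $m$ Borel subgroups containing $T_g$.

**Proposition 4.2.** *Let $q$ be a non-degenerate form over $\kappa$ in at least three variables. There is a smooth projective geometrically irreducible $G$-variety $X_q$ with the following properties, for all $F\supset\kappa$ and $g\in G(F)$.*

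*(A) If the semisimple part $\bar g_s$ lies in a maximal $F$-torus $T'$ with $q\perp\langle-d(T')\rangle$ isotropic, then $g$ has a fixed point in $X_q(F)$.*

*(B) If $g$ is transitive and has a fixed point in $X_q(F)$, then $q\perp\langle-d(T_g)\rangle$ is isotropic.*

*Proof.* Let $\mathcal Q$ be the projective quadric $q(u)=z^2$, with the involution $z\mapsto-z$. Put $X^0=(\mathcal T^+\times\mathcal Q)/\{\pm1\}$, with $\bar G$ acting on the first factor. It is smooth, quasi-projective and proper over $\mathcal T$. Its fibre over $T'$ is the quadric $q(u)=d(T')z^2$, on which $T'$ acts trivially.

Let $\mathcal B$ be the variety of Borel subgroups. Sending a torus to the sum of the Borel subgroups containing it identifies $\mathcal T$ with an orbit in $\mathrm{Sym}^m\mathcal B$. Embed $X^0$ equivariantly in a projective space $\mathbb P$, by Sumihiro's theorem. Take its closure in $\mathbb P\times\mathrm{Sym}^m\mathcal B$, and resolve the singularities equivariantly, leaving $X^0$ untouched.

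This gives $X_q\supset X^0$ and an equivariant morphism $X_q\to\mathrm{Sym}^m\mathcal B$. Since $X^0$ is dense and proper over $\mathcal T$, it is the whole preimage of $\mathcal T$.

In case (A), $\bar g_s$ fixes a point $x\in X^0(F)$. The unipotent part $\bar g_u$ lies in the image of a homomorphism $\mathbb G_a\to\bar G$ over $F$ centralizing $\bar g_s$. The orbit map of $x$ extends to $\mathbb P^1\to X_q$. Its value at infinity is fixed by both $\bar g_s$ and $\bar g_u$.

In case (B), the fixed point maps to an $F$-rational effective cycle of degree $m$ on $\mathcal B$, invariant under $g$. Its support is fixed pointwise by $g^{m!}$, so it consists of Borel subgroups containing $T_g$. By transitivity the cycle is the sum of all of them. Hence the fixed point lies in the fibre of $X^0$ over $T_g$. ∎

## §5. Proofs of the main theorems

A *cover over $\kappa$* is the normalization $Y$ of $G$ in a finite separable extension of $\kappa(G)$, with $Y$ geometrically integral. The notions of §3 are applied to the normalization of $Y_k$. If that is étale, so is $Y$, because étale covers are unaffected by purely inseparable extensions of the ground field.

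We use two standard facts. The rational points of an integral variety that is not geometrically integral are not dense. The closure of a sub-semigroup of an algebraic group is a subgroup.

**Proposition 5.1.** *Let $\varphi:G\to G'$ be a surjective homomorphism over $\kappa$. Suppose that $G'$ is reductive, or that $\operatorname{char}\kappa>0$ and $G'_k$ has no non-trivial unipotent quotient. Let $Y_1,\dots,Y_s$ be non-homogeneous covers of $G'$ over $\kappa$. Then the $\gamma\in\Gamma$ such that $\varphi(\gamma)$ lifts to no $Y_i(\kappa)$ are dense in $G$.*

*Proof.* The quotient of $G'_k$ by the subgroup generated by its tori is unipotent. So $G'_k$ is generated by tori.

Embed $G'$ in $\mathrm{GL}_n$. Only finitely many roots of unity have degree at most $n!$ over $\kappa$. Hence there is $M\ge1$ with the following property. For every $g\in G'(\kappa)$, assumed semisimple if the characteristic is zero, $g^M$ is semisimple and its eigenvalues generate a torsion-free group. The closure $H_g$ of $\langle g^M\rangle$ is then a $\kappa$-torus. In either characteristic, the elements $g\in\varphi(\Gamma)$ to which this applies are dense in $G'$.

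Each $S^0(Y_i)$ is a proper subgroup, so it fails to contain some torus. Thus $\{g:g^M\in S^0(Y_i)\}$ is a proper closed set. We may therefore choose $\gamma\in\Gamma$ such that the torus $H=H_{\varphi(\gamma)}$ lies in no $S(Y_i)$. Replace $\gamma$ by a power of $\gamma^M$ generating a dense subgroup of a connected group $J\subset G$. Then $\varphi(\gamma)$ generates a dense subgroup of $H$.

Let $f_i\in\kappa(G')[Z]$ be the minimal polynomial of a generator of $\kappa(Y_i)$. Let $U'\subset G'$ be a dense open set on which all the $f_i$ are regular and separable. A rational point of $Y_i$ above $g\in U'$ yields a rational root of $f_i(g,Z)$.

Let $O\subset G$ be any dense open set. Choose $y\in\Gamma\cap O$ such that $\varphi(y)$ lies in $U'$ and satisfies Lemma 3.2 for all $i$. Apply Proposition 2.3 to the polynomials $f_i(\varphi(y)h,Z)$. We get a residue class of $n$ for which $\varphi(y\gamma^n)$ lies in $U'$ and lifts to no $Y_i(\kappa)$.

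The powers $\gamma^n$, with $n>0$ in this class, are dense in $J$. Since $O$ meets $yJ$, one of the elements $y\gamma^n\in\Gamma$ lies in $O$. ∎

**Proposition 5.2.** *Let $G$ be any connected linear group. Let $\pi:V\to G$ have finite generic fibre, and suppose that the reduced components of $V_k$ dominating $G$ are of Weyl type. If $\pi$ has no rational section over $\kappa$, then $\Gamma\setminus\pi(V(\kappa))$ is dense.*

*Proof.* We may suppose $V$ reduced. Components that do not dominate $G$, or are not geometrically integral, contribute a non-dense set. The others are birational to covers of Weyl type of degree greater than one.

Pass to a finite extension of $\kappa$ over which $R_u(G)$ is defined and these covers are pulled back from $G'=G/R_u(G)$, as in Lemma 3.3. The covers of $G'$ so obtained are not homogeneous, and Proposition 5.1 applies. ∎

*Proof of Theorem 1.1.* Let $V$ be as in Lemma 3.4. By (a), $\Gamma\subset\pi(V(\kappa))$. Proposition 5.2 gives a rational section, which is (i).

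For projective $X$, (i) implies (ii) even without (b). Indeed, a point $g\in G(\kappa)$ is smooth, so it is the centre of a $\kappa$-place of $\kappa(G)$ with residue field $\kappa$. Under this place, $w\in X(\kappa(G))$ specializes to a rational point fixed by $g$. ∎

*Proof of Corollary 1.6.* A matrix over a field $F$ preserves an $F$-flag with successive quotients of dimensions $n_1,\dots,n_h$ if and only if its characteristic polynomial factors over $F$ into monic polynomials of these degrees. This is because the composition factors of an $F[Z]$-module of finite length can be arranged in any order.

Let $V\to G$ be the finite morphism parametrizing such factorizations. Since $C$ is triangularizable over $k$, the eigenvalues of the generic element lie in $k(\mathcal C)$. So Proposition 5.2 applies and gives a rational section. Hence the generic element preserves a flag over $\kappa(G)$. This is (i), and (ii) follows. ∎

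*Proof of Theorem 1.4.* In characteristic $p$, finitely generated subgroups of unipotent groups are finite. This justifies the remark on finitely generated $\Gamma$. We may suppose $V$ reduced.

*The separable case.* Suppose that the geometrically integral components of $V$ dominating $G$ are separable over $G$. They are birational to covers $Y_1,\dots,Y_s$ over $\kappa$. If a homogeneous $Y_i$ has a rational point above $1$, then the group law of Lemma 3.1 is defined over $\kappa$, by uniqueness, and we are done. Assume this is not the case.

Let $n$ be the product of the degrees, and let $\Gamma'$ be the semigroup generated by the $n$-th powers of elements of $\Gamma$. Its closure contains all $n$-th powers, hence all tori. So $\Gamma'$ is dense.

Let $Y_i$ be homogeneous and $g\in G(\kappa)$. Choose a neutral element in $Y_i(k)$ and a point $b$ above $g$. The map $y\mapsto yb^n$ lifts translation by $g^n$. It is independent of both choices, because the kernel is central and killed by $n$. So it is defined over $\kappa$.

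Hence the fibres of $Y_i$ over $\Gamma'$ are $\kappa$-isomorphic to the fibre over $1$, and have no rational points. Outside a proper closed set, every element of $\Gamma'$ must then lift to a non-homogeneous $Y_i$. This contradicts Proposition 5.1.

*The general case.* We may suppose $\Gamma$ finitely generated. Indeed, the tori $H_\gamma$ in the proof of Proposition 5.1 generate a closed connected subgroup containing all $M$-th powers. This subgroup is $G$, and finitely many of the tori already generate it.

Choose a power $e$ of $p$ such that $\kappa(V')^e$ consists of elements separable over $\kappa(G)$, for every component $V'$ dominating $G$. Let $R$ be the Weil restriction of $G$ from $\kappa$ to $\kappa^e$. Let $R'$ be the $\kappa$-group obtained from $R$ through the isomorphism $\kappa^e\to\kappa$, $a\mapsto a^{1/e}$.

The relative Frobenius $R'\to R_\kappa$, followed by the natural map $R_\kappa\to G$, is a homomorphism $\psi$ which is bijective on rational points. Use it to view $\Gamma$ inside $R'(\kappa)$, and let $G_1$ be the neutral component of its closure. Then $\psi(G_1)=G$, and $\Gamma_1=\Gamma\cap G_1$ is dense in $G_1$. The group $G_1$ has a finitely generated dense subgroup, hence no unipotent quotient. Putting $F=\kappa(G_1)$, we have $\kappa(G)\subset\kappa F^e$.

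Consider a geometrically integral component of $(V\times_GG_1)_{\rm red}$ dominating $G_1$. Its function field is a compositum $\Omega=F\cdot\kappa(V')$. Let $E$ be the separable closure of $\kappa(G)$ in $\kappa(V')$. For $z\in\kappa(V')$ we have
$$z^e\in E=\kappa(G)E^e\subset\kappa\,(FE)^e.$$
Since $\Omega/\kappa$ is separable, $\kappa$ and $\Omega^e$ are linearly disjoint over $\kappa^e$. So $\kappa(FE)^e\cap\Omega^e=(FE)^e$, and $z\in FE$. Thus $\Omega=FE$ is separable over $F$.

The separable case, applied to $\Gamma_1$, gives an isogeny $G_2\to G_1$ and a rational map $G_2\dashrightarrow V$ over $G$. Let $A$ be the integral closure of $\kappa[G]$ in $\kappa[G_2]$. Integral closure commutes with smooth base change, so the comultiplication sends $A$ into
$$(A\otimes\kappa[G_2])\cap(\kappa[G_2]\otimes A)=A\otimes A.$$
The antipode also preserves $A$. Hence $\tilde G=\operatorname{Spec}A$ is a smooth connected group, finite over $G$. Its function field is the algebraic closure of $\kappa(G)$ in $\kappa(G_2)$, so $G_2\dashrightarrow V$ factors through $\tilde G$. ∎

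*Proof of Corollary 1.5.* Let $O\subset G$ be any dense open set over which $Y$ is étale. Let $V$ be the disjoint union of $G\setminus O$ and the finite étale $O$-scheme of non-empty proper subsets of the fibres of $Y$. By hypothesis no étale isogeny factors through $V$. So some $\gamma\in\Gamma$ does not lift to $V(\kappa)$. It lies in $O$ and has irreducible fibre. ∎

*Proof of Theorem 1.2.* Recall that $G(\kappa)$ is dense in $G$ [Bo, 18.3].

*Part 1.* A torus acting on a variety has only finitely many isotropy subgroups. Consider the elements of a Cartan subgroup whose semisimple part lies in a proper isotropy subgroup of the maximal torus. If $u(G)=1$, add those with trivial unipotent part. They form a proper closed subset. Its conjugates lie in the image of a proper closed subset of $\mathcal C$, so they are not dense in $G$.

Choose a regular $\gamma\in\Gamma$ outside these conjugates. Its Cartan subgroup $C=T\times U$ is defined over $\kappa$. A rational fixed point $x$ of $\gamma$ is fixed by $\gamma_s$ and $\gamma_u$, and hence by $T$. If $u(G)\le1$, it is fixed by $C$. If $X$ is projective, the split unipotent group $U$ has a rational fixed point on $X^T$ [Bo, 15.2].

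In both cases $C$ fixes some $x\in X(\kappa)$. The morphism $\mathcal C\to X$, $(g,aC)\mapsto ax$, is a fixed point of the generic element over $\kappa(\mathcal C)$, a field of degree $|W|$ over $\kappa(G)$.

*Part 2, failure of (i).* The generic element $g\in G(\kappa(G))$ is transitive, because $\mathcal S$ is irreducible. Put $d=d(T_g)$. The natural map $\mathcal C\to\mathcal T^+$ shows that $\sqrt d$ generates a quadratic subextension of $k(\mathcal C)/k(G)$. By Lemma 3.3 it is ramified. So $d$ has odd order along some prime divisor $D$ of $G$.

Take $q$ as in Lemma 4.1 for $F=\kappa(D)$, and let $X=X_q$. Every semisimple element of $\bar G(\kappa)$ lies in a maximal $\kappa$-torus. So by (A) every element of $G(\kappa)$ has a rational fixed point. By (B) and (4.1), the generic element has no fixed point over $\kappa(G)$.

*Part 2, failure of (ii).* Let $\kappa$ be a number field. Take the torus $T$ of §4 to be the image of a maximal $\kappa$-torus $T_0\subset G$, with splitting field $L$. Over $L$ the action of $W$ on $\mathcal C$ is defined.

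Apply Proposition 5.2 over $L$ to the semigroup $G(\kappa)$ and the union of the quotients of $\mathcal C$ by the proper subgroups of $W$. We get a regular $g\in G(\kappa)$, with $\bar g^{\,m!}$ regular semisimple, such that $\mathrm{Gal}(k/L)$ is transitive on the fibre of $\mathcal C$ over $g$. So $g$ is transitive, and $d_0=d(T_g)$ is not a square in $L$.

The group $G$ has weak approximation outside a finite set of places [Pl-R, Theorem 7.7]. By Chebotarev's theorem, choose two finite places $v_1,v_2$ outside this set, totally split in $L$, at which $d_0$ is not a square.

Let $q$ be the norm form on the pure quaternions of the algebra ramified exactly at $v_1,v_2$, scaled to have determinant $-d_0$. It is anisotropic only at $v_1$ and $v_2$. Over a $p$-adic field, a quaternary form of non-square determinant is isotropic. An isotropic one of square determinant is hyperbolic, and so has no anisotropic ternary subform. Therefore:

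- $q\perp\langle-d_0\rangle$ is anisotropic, so by (B) the element $g$ has no rational fixed point on $X_q$;
- $q\perp\langle-a\rangle$ is isotropic whenever $a\in\kappa^*$ is a square at $v_1$ and $v_2$, by Hasse–Minkowski.

It remains to construct $\Gamma$. For $v\in\{v_1,v_2\}$, give $\mathcal B(\kappa_v)$ the metric induced by an equivariant projective embedding. Since $T_0$ splits over $\kappa_v$, a suitable element of $T_0(\kappa_v)$ has an attracting fixed point in $\mathcal B(\kappa_v)$. A power of it maps a small ball $O$ around that point into itself, with Lipschitz constant less than $1$.

Let $\Omega_v$ be the semigroup of all elements of $G(\kappa_v)$ with this property on $O$. It is open, because a small open subgroup acts by isometries preserving $O$.

Each $\gamma\in\Omega_v$ fixes a Borel subgroup $B\subset\bar G$ defined over $\kappa_v$. All its eigenvalues on $\mathrm{Lie}\,\bar G/\mathrm{Lie}\,B$ have absolute value less than $1$. So $\bar\gamma$ is regular semisimple, and $T_\gamma\subset B$ is split. Then $T_\gamma$ is conjugate to $T$ under $\bar G(\kappa_v)$, and $d(T_\gamma)$ is a square in $\kappa_v$.

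By weak approximation, the semigroup $\Gamma$ of elements of $G(\kappa)$ lying in both $\Omega_{v_1}$ and $\Omega_{v_2}$ is dense. By (A) it satisfies (a) on $X_q$.

*Part 3.* Let $C=T\times U$ be a Cartan $\kappa$-subgroup. Since $\dim U\ge2$, the abelianization of $U$ has dimension at least $2$. So there is a surjective homomorphism $(\alpha,\beta):C\to\mathbb G_a^2$. Take $q$ as in Lemma 4.1 for the function field of $\ker\alpha$.

Let $P$ be the total space of $\mathcal O(2)$ over the projective space with coordinates $[u:t]$, where $u$ is the vector of variables of $q$. Let $c\in C$ act on $P$ by translation by the section $\alpha(c)t^2-\beta(c)q(u)$. For $c\in C(\kappa)$ this section has a rational zero, so $c$ has a rational fixed point. By (4.1), applied along $\ker\alpha$, the generic element of $C$ has no fixed point over $\kappa(C)$.

Let $X=G\times^CP$, the bundle over $G/C$ with fibre $P$. In a solvable group the maximal $\kappa$-tori are conjugate under $G(\kappa)$ [Bo, 19.2]. So every regular element of $G(\kappa)$ is $G(\kappa)$-conjugate into $C$, and has a fixed point in $X(\kappa)$.

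The non-trivial weights $\chi$ of $T$ on $\mathrm{Lie}\,G$ extend to characters of $G$ over a finite extension $L/\kappa$. An element $g$ is regular when all $\chi(g)\ne1$. Choose $\gamma_0\in G(\kappa)$ such that no $\chi(\gamma_0)$ is a root of unity, and absolute values on $L$ with $|\chi(\gamma_0)|_\chi<1$. The semigroup
$$\Gamma=\{\gamma\in G(\kappa):|\chi(\gamma)|_\chi<1\text{ for all }\chi\}$$
consists of regular elements, so it satisfies (a). It is dense, since it contains $g\gamma_0^n$ for each $g\in G(\kappa)$ and all large $n$.

Suppose that $w$ as in (i) exists. Choose $a\in G(\kappa)$ such that $aCa^{-1}$ meets the domain of $w$. Then $a^{-1}w(aca^{-1})\in X(\kappa(C))$ is fixed by the generic element $c$ of $C$. Since $W$ is trivial, $c$ fixes only the base point of $G/C$. So this fixed point lies in $P(\kappa(C))$, a contradiction. ∎
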